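# A short proof of consistency and rates for nearest-neighbour ABC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biau, Cérou and Guyader gave three theorems on the posterior density estimator of approximate Bayesian computation (ABC): pointwise consistency, integrated consistency, and an expansion of the integrated risk. We give a short, self-contained treatment of all three. Both consistency theorems follow from Lebesgue's differentiation theorem, used once in $C[0,1]$ and once in $L^2$. No two-parameter maximal function is needed, and the integrated theorem loses two hypotheses. The expansion is false as printed, because upper bounds were substituted into an equality. We prove the exact expansion, which implies the bound that the original argument supports.

## 1. Statement and background

Let $Z_i=(\Theta_i,S_i)$, $1\le i\le N$, be i.i.d. with Borel density $f$ on $\mathbb R^p\times\mathbb R^m$. Write $f_s=f(\cdot,s)$ and $\bar f(s)=\int f_s$. At a point $s_0$ with $0<\bar f(s_0)<\infty$, the posterior density is $g=f_{s_0}/\bar f(s_0)$.

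Let $R$ be the $(k+1)$-th smallest of the distances $|S_i-s_0|$. The algorithm *accepts* the $k$ pairs with $|S_i-s_0|<R$. Given a Borel probability density $K$ on $\mathbb R^p$, put $K_h=h^{-p}K(\cdot/h)$ and
$$\hat g(\theta)=\frac1k\sum_{i\text{ accepted}}K_h(\theta-\Theta_i).$$
Throughout, $k=k_N$ and $h=h_N$ satisfy
$$k/N\to0,\qquad h\to0,\qquad kh^p\to\infty .$$
In particular $k\to\infty$, and $h^{-p}\le k$ for large $N$.

Let $V$ be the volume of the unit ball of $\mathbb R^m$, and put $\rho=\big(k/(NV\bar f(s_0))\big)^{1/m}$. When the derivatives and moments exist, set
$$\phi_1=\frac12\sum_{i,j}\partial_{\theta_i}\partial_{\theta_j}f(\cdot,s_0)\int y_iy_jK(y)\,dy,\qquad \phi_2=\frac{\Delta_sf(\cdot,s_0)}{2m+4},\qquad \phi_3=\frac{\Delta\bar f(s_0)}{2m+4},$$
$$a=\frac{\phi_1}{\bar f(s_0)},\qquad b=\frac{\phi_2-\phi_3\,g}{\bar f(s_0)} .$$

**Theorem.**

**(a)** Suppose that $K$ is bounded, that $\psi(y)=\sup_{|z|\ge|y|}K(z)$ is integrable, and that $\iint f\log^+f<\infty$. Then, for almost every $(\theta_0,s_0)$ with $\bar f(s_0)>0$,
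$$\mathbb E\big(\hat g(\theta_0)-g(\theta_0)\big)^2\to0 .$$

**(b)** Suppose that $K\in L^2$ and that $s\mapsto\|f_s\|_2$ is locally integrable, as it is when $f\in L^2$. Then, for almost every $s_0$ with $\bar f(s_0)>0$,
$$\mathbb E\|\hat g-g\|_2^2\to0 .$$

In (a) and (b), the exceptional set does not depend on the sequences $k_N,h_N$.

**(c)** Suppose that $K\in L^2$ has mean zero and finite third absolute moment. Let $\bar f(s_0)>0$, and suppose that for some open ball $B$ centred at $s_0$:

- $\bar f\in C^3(B)$ and $f\in C^3(\mathbb R^p\times B)$;
- $\sup_{s\in B}\|D^\beta f(\cdot,s)\|_2<\infty$ whenever $|\beta|=3$;
- $\phi_1,\phi_2\in L^2$.

Then $g\in L^2$, and
$$\mathbb E\|\hat g-g\|_2^2=\|h^2a+\rho^2b\|_2^2+\frac{\|K\|_2^2}{kh^p}+o(h^4+\rho^4)+O(1/k).\tag{1}$$
In particular, for every $m$, the choices $k\asymp N^{(p+4)/(m+p+4)}$ and $h\asymp N^{-1/(m+p+4)}$ give a risk of order $N^{-4/(m+p+4)}$.

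### Previous results

The reference results are those of Biau, Cérou and Guyader [BCG]. Statements and numbering refer to the arXiv version.

- Part (a) is their Theorem 3.3.
- Part (b) contains their Theorem 3.4. That theorem assumes $f\in L^2$, and also that $\psi$ is integrable and the prior density is in $L^2$.
- Part (c) corrects their Theorem 4.1, under weaker hypotheses; see Section 5. Their Corollary 4.1 gives the rate above for $m>4$. For $m\le3$ it gives the slower rate $N^{-4/(p+8)}$, and for $m=4$ it has an extra logarithm.

I know of no other proof of these results in the same generality. Blum [Bl] and Barber, Voss and Webster [BVW] obtain bias expansions and rates for ABC with a deterministic tolerance. The radius $\rho$ is familiar from nearest-neighbour regression under smoothness assumptions [M, BD, P].

### What is new

The main simplification is to show that the error caused by a positive tolerance vanishes *uniformly in the bandwidth*. The double limit at the heart of [BCG] then splits into two ordinary limits.

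| Step | In [BCG] | Here |
|---|---|---|
| Pointwise bias | A two-parameter weak-type inequality quoted from de Guzmán, a double Stieltjes integration by parts, and approximation in $L\log L$ | Lemma 2 in $C[0,1]$ |
| Integrated bias | The pointwise result and $L^2$ bounds for two maximal functions | Lemma 2 in $L^2$ |
| Large values of $R$ | The maximal function of the prior | One beta moment |
| Moments of $R$ | Upper bounds, with cases according to $m$ | Exact asymptotics from the same beta moments |

The ingredients are classical. Lemma 1 is Proposition 2.1 of [BCG], which builds on [KR], and Lemma 2 is Bochner's form of the differentiation theorem. Both are proved below. The idea of iterating one-parameter results under an $L\log L$ condition goes back to Jessen, Marcinkiewicz and Zygmund [JMZ]; see also [Su]. We do not use their theorem. The conditional bias–variance decomposition and the Taylor expansion are the usual ones, as in [BCG].

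Besides the theorems of Fubini and Taylor and the inequalities of Minkowski and Young, we quote three textbook facts [St].

- *Lebesgue's theorem.* If $v$ is locally integrable, then for almost every $x$ the average of $|v-v(x)|$ over $B(x,r)$ tends to $0$ with $r$.
- *The Hardy–Littlewood inequality.* If $Mv(x)$ is the supremum of the averages of $|v|$ over balls centred at $x$, then $|\{Mv>t\}|\le C\|v\|_1/t$.
- *Approximation in $L^2$.* If $v\in L^2$, then $\|K_h*v-v\|_2\to0$ as $h\to0$.

## 2. Conditioning on the radius

Write $A_r[\,\cdot\,]$ for the average over $s\in B(s_0,r)$. We may assume
$$A_r[\bar f(s)]\to\bar f(s_0)>0\qquad(r\to0).\tag{2}$$
This holds by Lebesgue's theorem in (a) and (b), and by continuity in (c). Put
$$F(r)=\mathbb P(|S_1-s_0|<r)=Vr^mA_r[\bar f(s)],\qquad g_r=\frac{A_r[f_s]}{A_r[\bar f(s)]}.$$
Thus $F(r)>0$ for $r>0$, and $g_r$ is the density of $\Theta_1$ given $|S_1-s_0|<r$.

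**Lemma 1.** Given $R=r$, the accepted pairs $Z_1^*,\dots,Z_k^*$, listed in order of index, are i.i.d. with the law of $Z_1$ given $|S_1-s_0|<r$. Moreover, for every integer $j\ge1$,
$$\mathbb E\,F(R)^j=\prod_{i=1}^j\frac{k+i}{N+i}.\tag{3}$$

*Proof.* Since $F$ is continuous, ties have probability zero. There are $c=N!/(k!\,(N-k-1)!)$ ways to choose the accepted indices and the index attaining $R$. By independence, for Borel sets $E_1,\dots,E_k$,
$$\mathbb P(Z_i^*\in E_i\text{ for all }i,\ R\in dr)=c\,\Big(\prod_{i=1}^k\mathbb P(Z_1\in E_i,\,|S_1-s_0|<r)\Big)(1-F(r))^{N-k-1}\,dF(r).$$
Taking each $E_i$ to be the whole space gives $\mathbb P(R\in dr)=cF^k(1-F)^{N-k-1}dF$. Dividing proves the first claim. The last formula also shows that $F(R)$ has the $\mathrm{Beta}(k+1,N-k)$ law, whose moments are (3). ∎

From now on, $\|v\|$ means $|v(\theta_0)|$ in case (a), and $\|v\|_2$ in cases (b) and (c).

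Given $R=r$, the variable $\hat g(\theta)$ is an average of $k$ i.i.d. terms with mean $K_h*g_r(\theta)$ and second moment $K_h^2*g_r(\theta)$. In case (a) we have $K_h^2\le\|K\|_\infty h^{-p}K_h$, so
$$\mathbb E\big[\|\hat g-g\|^2\mid R=r\big]\le\|K_h*g_r-g\|^2+\frac{\|K\|_\infty}{kh^p}\|K_h*g_r\|.\tag{4}$$
In cases (b) and (c), integrating over $\theta$ gives
$$\mathbb E\big[\|\hat g-g\|^2\mid R=r\big]=\|K_h*g_r-g\|^2+\frac{\|K\|_2^2}{kh^p}-\frac{\|K_h*g_r\|^2}{k}.\tag{5}$$

Only small values of $R$ matter. Fix $\delta>0$. Markov's inequality and (3) with $j=k$ give, for large $N$,
$$\mathbb P(R>\delta)\le\Big(\frac{2k}{NF(\delta)}\Big)^k\le2^{-k}.\tag{6}$$
Also, $\|\hat g\|$ is at most $\|K\|_\infty h^{-p}$ in case (a), and at most $\|K\|_2h^{-p/2}$ otherwise. Both bounds are $O(k)$. Hence, whenever $\|g\|<\infty$,
$$\mathbb E\big[\|\hat g-g\|^2;\,R>\delta\big]=O(k^22^{-k})=o(1/k).\tag{7}$$

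## 3. Consistency

It suffices to prove that $\|g\|<\infty$ and
$$\|K_h*g_r-g\|\to0\qquad\text{as }(h,r)\to(0,0).\tag{8}$$
Indeed, given $\varepsilon>0$, choose $\delta$ so that this quantity is at most $\varepsilon$ for $h,r\le\delta$. By (4) or (5), together with (7), the risk is then at most $\varepsilon^2+o(1)$. Statement (8) does not involve the sequences $k_N,h_N$, so neither will the exceptional set.

Since $K_h*g_r=A_r[K_h*f_s]/A_r[\bar f(s)]$, by (2) we need only show that the left side of
$$\big\|A_r[K_h*f_s]-f_{s_0}\big\|\le A_r\big[\|K_h*f_s-K_h*f_{s_0}\|\big]+\|K_h*f_{s_0}-f_{s_0}\|\tag{9}$$
tends to $0$. The last term does not involve $r$. The next lemma will show that the first term on the right tends to $0$ with $r$, uniformly in $h\le1$.

**Lemma 2.** Let $X$ be a separable normed space, and let $u_s\in X$ be defined for almost every $s\in\mathbb R^m$. Suppose that $s\mapsto\|u_s-x\|_X$ is measurable and locally integrable for each $x\in X$. Then, for almost every $s_0$,
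$$A_r\big[\|u_s-u_{s_0}\|_X\big]\to0\qquad(r\to0).$$

*Proof.* Apply Lebesgue's theorem to $s\mapsto\|u_s-x\|_X$ for every $x$ in a countable dense set. For almost every $s_0$ and all such $x$, the triangle inequality gives
$$\limsup_{r\to0}A_r\big[\|u_s-u_{s_0}\|_X\big]\le2\|u_{s_0}-x\|_X.$$
Now let $x\to u_{s_0}$. ∎

### Proof of (b)

Take $X=L^2(\mathbb R^p)$ and $u_s=f_s$. By Young's inequality, the first term on the right of (9) is at most $A_r[\|f_s-f_{s_0}\|_2]$. For almost every $s_0$, this tends to $0$ by Lemma 2. The second term tends to $0$ because $f_{s_0}\in L^2$. ∎

### Proof of (a)

We use three standard one-parameter facts about a function $0\le v\in L^1(\mathbb R^p)$, and include their proofs.

*(i) We have $K_h*v\le\|\psi\|_1Mv$, and $K_h*v\to v$ almost everywhere as $h\to0$.*

The sets $B_t=\{\psi>t\}$ are centred balls, and $\int_0^\infty|B_t|\,dt=\|\psi\|_1$. Since $K\le\psi=\int_0^\infty\mathbf 1_{B_t}\,dt$, for any constant $c$ we have
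$$|K_h*v(\theta)-c|\le\int_0^\infty|B_t|\cdot\big(\text{average of }|v-c|\text{ over }\theta+hB_t\big)\,dt .$$
Take $c=0$ for the bound. For the limit, take $c=v(\theta)$ at a Lebesgue point and use dominated convergence.

*(ii) For every $\theta$, the map $h\mapsto K_h*v(\theta)$ is continuous on $(0,\infty)$.*

For continuous compactly supported $v$, this is clear from $K_h*v(\theta)=\int K(y)v(\theta-hy)\,dy$. It extends to $L^1$ because $|K_h*(v-v')|\le\|K\|_\infty h^{-p}\|v-v'\|_1$.

*(iii) Wiener's inequality: $\int(Mv-2)^+\le2C\int v\log^+v$.*

Since $Mv\le t+M(v\mathbf 1_{\{v>t\}})$,
$$\int(Mv-2)^+=2\int_1^\infty|\{Mv>2t\}|\,dt\le2C\int_1^\infty\Big(\int_{\{v>t\}}v\Big)\frac{dt}t=2C\int v\log^+v .$$

Now apply these facts to $v=f_s$ and use Fubini's theorem. For almost every $\theta_0$, by (i) and (ii), the function
$$u_s(h)=K_h*f_s(\theta_0)\quad(0<h\le1),\qquad u_s(0)=f_s(\theta_0),$$
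belongs to $X=C[0,1]$ for almost every $s$. Its supremum norm is at most $\|\psi\|_1Mf_s(\theta_0)$. This bound is locally integrable in $s$ for almost every $\theta_0$, because (iii) gives
$$\iint(Mf_s(\theta)-2)^+\,d\theta\,ds\le2C\iint f\log^+f<\infty.$$

So Lemma 2 applies. For $h\le1$, the right side of (9) is at most
$$A_r\big[\|u_s-u_{s_0}\|_X\big]+|u_{s_0}(h)-u_{s_0}(0)|,$$
which tends to $0$ as $(h,r)\to(0,0)$, for almost every $s_0$.

By continuity, all suprema and limits over bandwidths and radii above may be taken along the rationals. The functions and exceptional sets are therefore jointly measurable. This justifies the uses of Fubini's theorem and gives the conclusion for almost every pair $(\theta_0,s_0)$. ∎

## 4. Proof of (c)

In this section, $O(\cdot)$ applied to a function of $\theta$ refers to its $L^2$ norm.

**The bias.** Let $Y$ have density $K$, and let $U$ be independent of $Y$ and uniform on the unit ball of $\mathbb R^m$. With $\xi=(-hY,rU)$,
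$$A_r[K_h*f_s](\theta)=\mathbb E\,f\big((\theta,s_0)+\xi\big).$$
For small $r$, expand $f$ to second order at $(\theta,s_0)$. The remainder is
$$\sum_{|\beta|=3}\frac{3\,\xi^\beta}{\beta!}\int_0^1(1-t)^2D^\beta f\big((\theta,s_0)+t\xi\big)\,dt .$$
By Minkowski's inequality and translation invariance, its $L^2(d\theta)$ norm is $O(|\xi|^3)$. We have $\mathbb E\xi=0$, $\mathbb E\,Y_iU_j=0$ and $\mathbb E\,UU^{\mathsf T}=I/(m+2)$. Taking expectations therefore gives
$$A_r[K_h*f_s]=f_{s_0}+h^2\phi_1+r^2\phi_2+O(h^3+r^3).$$
The left side is the convolution of $K_h\in L^2$ with $A_r[f_s]\in L^1$, so it lies in $L^2$. Hence $f_{s_0}$ and $g$ lie in $L^2$.

In the same way, $A_r[\bar f(s)]=\bar f(s_0)+r^2\phi_3+O(r^3)$. Dividing the two expansions, we find a small $\delta>0$ such that, uniformly for $h,r\le\delta$,
$$K_h*g_r=g+h^2a+r^2b+O(h^3+r^3).$$
Thus (5) becomes, on $\{R\le\delta\}$,
$$\mathbb E\big[\|\hat g-g\|_2^2\mid R\big]=\|h^2a+R^2b\|_2^2+\frac{\|K\|_2^2}{kh^p}+O\Big(h^5+R^5+\frac1k\Big).\tag{10}$$

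**The radius.** Put $W=NF(R)/k$. By (3), $\mathbb EW^j\to1$ for each integer $j\ge1$. So $W\to1$ in probability, and each moment of $W$ is bounded. By (2) and (6),
$$(R/\rho)^m=W\,\frac{\bar f(s_0)}{A_R[\bar f(s)]}\to1\quad\text{in probability}.$$
For $\delta$ small enough, this variable is at most $2W$ on $\{R\le\delta\}$. Uniform integrability gives
$$\mathbb E[R^q;\,R\le\delta]=\rho^q(1+o(1))\qquad\text{for every }q>0.\tag{11}$$

Expand the square in (10) and integrate over $\{R\le\delta\}$, using (6) and (11). Adding (7) gives (1). ∎

## 5. Relation to the printed rate theorem

This section is not needed for the proofs above.

The hypotheses of [BCG, Theorem 4.1] imply those of (c). They also require $\bar f$ to have compact support, of diameter $L$. The constants in that theorem are
$$\Phi_1=\|a\|_2^2,\qquad\Phi_2=\|b\|_2^2,\qquad\Phi_3=2\langle a,b\rangle.$$
For large $N$, its three cases combine into the assertion
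$$\mathbb E\|\hat g-g\|_2^2=\Big(\Phi_1h^4+\Phi_2T_4+\Phi_3h^2T_2+\frac{\|K\|_2^2}{kh^p}\Big)(1+o(1)),\tag{12}$$
where
$$T_q=\int_0^L\min(1,xr^{-m})\,qr^{q-1}\,dr,\qquad x=\frac{k+1}{(N+1)\xi_0},\qquad\xi_0=\inf_{0<r\le L}\frac{F(r)}{r^m}.$$
The proof in [BCG] expands the risk in terms of $\mathbb ER^2$ and $\mathbb ER^4$. It then substitutes $T_2$ and $T_4$, which are only upper bounds for these moments.

**The equality (12) is false.** Take $p=1$, $m=4$ and $s_0=0$. Let $K=\varphi$ be the standard normal density, and let
$$f(\theta,s)=w(s)\,\varphi(\theta-|s|^2),$$
where $w$ is a smooth compactly supported density with $w(0)>0$. All the hypotheses of [BCG] hold. We have $b=-\frac23\varphi'$, so $\Phi_2>0$.

Choose $k=\lfloor N^{5/9}\rfloor$ and $h=N^{-1/9}$. By (1), the risk has order $N^{-4/9}$. In (12), however, $T_4=x(1+\log(L^4/x))$ has order $N^{-4/9}\log N$, while the other terms are $O(N^{-4/9})$. So the two sides of (12) have different orders.

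**What the original argument supports follows from (1).** Since $R\le L$, (6) and (11) give $\mathbb ER^q=\rho^q(1+o(1))+O(2^{-k})$. Hence (1) recovers the expansion in terms of $\mathbb ER^2$ and $\mathbb ER^4$.

Also, (2) gives $\xi_0\le V\bar f(s_0)$, so $x\ge\rho^m$. Therefore $T_q\ge x^{q/m}\ge\rho^q$ for large $N$, and (1) implies the valid form of (12):
$$\mathbb E\|\hat g-g\|_2^2\le\Phi_1h^4+\Phi_2T_4+\max(\Phi_3,0)\,h^2T_2+\frac{\|K\|_2^2}{kh^p}+o\Big(h^4+T_4+\frac1{kh^p}\Big).$$

## References

[BCG] G. Biau, F. Cérou and A. Guyader, New insights into approximate Bayesian computation, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015), 376–403; arXiv:1207.6461.

[BD] G. Biau and L. Devroye, *Lectures on the Nearest Neighbor Method*, Springer, 2015.

[Bl] M. G. B. Blum, Approximate Bayesian computation: a nonparametric perspective, *J. Amer. Statist. Assoc.* 105 (2010), 1178–1187.

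[BVW] S. Barber, J. Voss and M. Webster, The rate of convergence for approximate Bayesian computation, *Electron. J. Stat.* 9 (2015), 80–105.

[JMZ] B. Jessen, J. Marcinkiewicz and A. Zygmund, Note on the differentiability of multiple integrals, *Fund. Math.* 25 (1935), 217–234.

[KR] E. Kaufmann and R.-D. Reiss, On conditional distributions of nearest neighbors, *J. Multivariate Anal.* 42 (1992), 67–76.

[M] Y. P. Mack, Local properties of $k$-NN regression estimates, *SIAM J. Algebraic Discrete Methods* 2 (1981), 311–323.

[P] F. Portier, Nearest neighbor empirical processes, arXiv:2110.15083.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970, Chapters I and III.

[Su] L. Sucheston, On one-parameter proofs of almost sure convergence of multiparameter processes, *Z. Wahrsch. Verw. Gebiete* 63 (1983), 43–49.
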